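\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\DR}{\mathrm{DR}}
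\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\Msp}{M^{sp}_{t*}(X\subset Y)}

\begin{document}

\title[Spectral classes and regular sequences]{Spectral Hirzebruch-Milnor classes, \\ minimal exponent, and regular sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dirks, Maxim and Olano showed that, for a local complete intersection of codimension $r$ with log canonical threshold greater than $r-1$, the minimal exponent bounds the exponents of the spectral Hirzebruch-Milnor class, and that the bound is attained when the singular locus is projective. We give a short proof of this theorem. It rests on a dimension count and on one lemma about monodromic Hodge modules, which we deduce directly from Saito's conditions along a smooth hypersurface. The same method proves their companion theorem on the lowest exponent.
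\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hirzebruch-Milnor classes are homology classes on the singular locus of a variety which record the Hodge filtration on its vanishing cycles. For hypersurfaces they go back to \cite{CMSS}, and their spectral refinement \cite{MSS} was shown in \cite{MY,MSY} to detect higher Du Bois and higher rational singularities. Dirks-Maxim-Olano \cite{DMO} carried this theory over to local complete intersections (lci). Their main theorem compares the resulting class $\Msp$ with the minimal exponent $\ta(X)$ of Chen-Dirks-Musta\c{t}\u{a}-Olano \cite{CDMO}. The purpose of this paper is to give a simpler proof of it.

Write $\Msp|_{t^\alpha}\in H_*(\Sing(X))$ for the coefficient of $t^\alpha$; the definitions are recalled in Section \ref{prel}. The theorem reads as follows (see Section \ref{high} for the proof).

\begin{thm}[{\cite[Theorem 1.1]{DMO}}]\label{main}
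Let $X$ be a local complete intersection of codimension $r$ in a smooth complex algebraic variety $Y$ of dimension $n$, with $\lct(X)>r-1$. Then
\[ \Msp|_{t^\alpha}=0 \quad\text{for all } \alpha>n+r-\ta(X).\]
If $\Sing(X)$ is projective and non-empty, the coefficient of $t^{n+r-\ta(X)}$ is non-zero.
\end{thm}

The second assertion is the converse stated in \cite{DMO}: if $\Sing(X)$ is projective and the coefficients vanish for all $\alpha>n+r-c$, then $\ta(X)\geq c$.

As in \cite{MY,MSY,DMO}, the extreme coefficient is read off from the lowest Hodge piece $\cG$ of an eigenspace of the vanishing cycles. In the lci case $\cG$ is a coherent sheaf on a vector bundle over $\Sing(X)$, and a non-zero sheaf on a vector bundle may well have Todd class zero. In \cite{DMO} this is excluded by showing that $\cG$ is a pull-back from $\Sing(X)$, which takes three steps:
\begin{itemize}
\item[(i)] the theorem of Chen-Dirks on the filtered acyclicity of Koszul complexes in higher codimension \cite[Theorem 1.1]{CD}, which is also used for the vanishing;
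\item[(ii)] a computation with Koszul syzygies \cite[Lemma 2.6]{D}, showing that $\cG$ is locally a pull-back;
\item[(iii)] the gluing of these local descriptions \cite[Lemma 4.8, Corollary 4.10]{DMO}.
\end{itemize}

Our proof uses none of these steps. It is enough to know that the fiber coordinates form a regular sequence on $\cG$. This is a local property, so nothing has to be glued. A dimension count then shows that the top-dimensional components of $\Supp(\cG)$ are unions of fibers, which gives the non-vanishing (Lemma \ref{pos}). Both the regularity and the vanishing come from Lemma \ref{key}, a two-part statement which supports its own induction on $r$ and involves no Koszul complexes.

The statement of Lemma \ref{key} can also be deduced from (i); what we contribute is its direct proof and the shorter route from it to the theorem. Induction on the codimension in the monodromic setting was used earlier by Chen-Dirks-Saito \cite{CDS} to simplify the proof of (i). The description of $\ta(X)$ by the lowest Hodge piece, which is reproved in Proposition \ref{local}, is due to \cite[Theorem 4.7]{DMO}, building on \cite{D}.

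A variant of the same induction handles the lowest exponent (see Section \ref{dual}). Here the original proof relies also on \cite[Theorem 1.2]{CD}, which we do not need.

\begin{thm}[{\cite[Theorem 1.4]{DMO}}]\label{low}
Under the assumptions of Theorem \ref{main},
\[ \Msp|_{t^\alpha}=0 \quad\text{for all } \alpha<\ta(X)-r+1.\]
If $\Sing(X)$ is projective and non-empty, the coefficient of $t^{\ta(X)-r+1}$ is non-zero.
\end{thm}

An lci variety is $k$-Du Bois, resp., $k$-rational, exactly when $\ta(X)\geq r+k$, resp., $\ta(X)>r+k$; see \cite{CDMO,CDM}. So one recovers at once the criteria of \cite{DMO}, in their spectral form.

\begin{corollary}
Let $X\subset Y$ be an lci variety as in Theorem \ref{main}, with $\Sing(X)$ projective. Then $X$ is $k$-Du Bois if and only if $\Msp|_{t^\alpha}=0$ for all $\alpha>n-k$, or equivalently for all $\alpha<k+1$. The same statement with non-strict inequalities characterizes $k$-rational singularities.
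\end{corollary}

{\bf Convention.} All $\cD$-modules are right modules. The variety $Y$ is connected, and the Hodge filtration of $\omega_Y$ jumps at $-n$. The subscheme $X$ need not be reduced, and $\Sing(X)$ is its non-smooth locus. Sheaves on affine varieties are identified with their modules of sections. We write $H_i(-)$ for either $H^{BM}_{2i}(-;\bQ)$ or $CH_i(-)_\bQ$.

%%%%%%%%%%%%%%%%%%%

\section{Minimal exponent and spectral classes of lci varieties}\label{prel}

This section fixes notation and collects the definitions and standard facts that enter the statement of Theorem \ref{main}.

\subsection{The $V$-filtration and the minimal exponent}
A \emph{chart} is an affine open set $U\subset Y$, together with a regular sequence $f_1,\dots,f_r$ generating the ideal of $X\cap U$. Let $z_1,\dots,z_r$ be the coordinates on $\bC^r$, and put $\partial_i=\partial_{z_i}$ and $\theta=\sum_i z_i\partial_i$. The direct image of $\omega_U$ under the graph embedding $U\to U\times\bC^r$ of $(f_1,\dots,f_r)$ is
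\[ \cB=\bigoplus_{\beta}\omega_U\,\delta\,\partial^\beta,\qquad F_{p-n}\cB=\bigoplus_{|\beta|\leq p}\omega_U\,\delta\,\partial^\beta. \]
Let $V^\bullet\cB$ be its $V$-filtration along $U\times\{0\}$. This filtration is decreasing, exhaustive and discretely indexed by $\bQ$. The $z_i$ raise the index by one, the $\partial_i$ lower it by one, and $\theta+\chi$ is nilpotent on $\gr_V^\chi\cB$.

In the range that concerns us, the definition of the minimal exponent in \cite{CDMO} says that, for integers $p\geq0$ and rational $\lambda\in(0,1]$,
\begin{equation}\label{ge}
\ta(X\cap U)\geq r-1+p+\lambda \iff F_{p-n}\cB\subset V^{r-1+\lambda}\cB.
\end{equation}
(The conditions on the right become stronger as $p+\lambda$ grows. Indeed, if $m\partial_i\in V^{>r-1}\cB$ for all $i$, then $m(\theta+r)=\sum_i m\partial_iz_i\in V^{>r}\cB$, which forces $m\in V^r\cB$.) By discreteness, for $p\geq 0$ and $\lambda\in[0,1)$ we get
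\begin{equation}\label{gt}
\ta(X\cap U)> r-1+p+\lambda \iff F_{p-n}\cB\subset V^{>r-1+\lambda}\cB.
\end{equation}
The number $\ta(X)$ is the minimum of $\ta(X\cap U)$ over all charts. It is infinite if $X$ is smooth and rational otherwise, and $\lct(X)=\min\{\ta(X),r\}$; see \cite{CDMO}. It can equivalently be defined by the Bernstein-Sato polynomial \cite{D}.

\subsection{Specialization and vanishing cycles}
A $\cD$-module $\cM$ on $U\times\bC^r$ is \emph{monodromic} if $\cM=\bigoplus_{\chi\in\bQ}\cM^\chi$, with $\theta+\chi$ locally nilpotent on $\cM^\chi$. We call $\chi$ the \emph{degree}; each $z_i$ raises it by one. The partial sums $\cM^{>c}$, $\cM^{\geq c}$ and $\cM^{\lambda+\bZ}$ have the evident meaning. Every $\theta$-stable subspace of $\cM$ is graded.

Let $\pi\colon C\to X$ be the normal bundle of $X$, with zero section $s$. Let $h\colon\widetilde Y\to\bC$ be the deformation to the normal cone, so that $h^{-1}(0)=C$. Over a chart, $\widetilde Y$ is defined in $U\times\bC^r\times\bC$ by the equations $f_i=hz_i$. Thus $\widetilde Y$ and $C$ are lci, and their shifted constant sheaves are perverse \cite[Theorem 5.1.20]{Di}. The vanishing cycle triangle of $h$ is therefore an exact sequence of mixed Hodge modules on $C$,
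\begin{equation}\label{ses}
0\to L\to S\to Q\to0,
\end{equation}
where $L=\bQ^H_C[n]$, $S=\psi^H_h(\bQ^H_{\widetilde Y}[n+1])$ and $Q=\varphi^H_h(\bQ^H_{\widetilde Y}[n+1])$. The module $Q$ is supported on $\Sigma:=\pi^{-1}(\Sing(X))$, because $h$ is smooth elsewhere.

The middle term $S$ is the Verdier specialization of $\bQ^H_Y[n]$. In a chart, let $\cL,\cS,\cQ$ be the filtered $\cD$-modules on $U\times\bC^r$ underlying \eqref{ses}. We use two standard properties of specialization.
\begin{itemize}
\item[(S1)] The complex underlying $S$ is locally constant along the $\bC^*$-orbits, and its restriction to the zero section is $\bQ_X[n]$; see \cite{V}.
\item[(S2)] The module $\cS$ is monodromic, with $\cS^\chi=\gr_V^\chi\cB$ and $F_k\cS=\bigoplus_\chi F_k\gr_V^\chi\cB$. The semisimple part $T_s$ of the monodromy acts on $\cS^\chi$ by $\exp(-2\pi i\chi)$. See \cite[\S2.30]{Sa90}, \cite[\S1.3]{BMS}, or the review in \cite[\S2.4]{CD}.
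\end{itemize}

Morphisms of mixed Hodge modules are strict for $F$. Hence $F_k\cQ$ is graded, and its piece of degree $\chi$ is the image of $F_kV^\chi\cB$. Since $\cL$ is an external product with $\omega_{\bC^r}$, its degrees are integers $\geq r$, so
\begin{equation}\label{lowdeg}
\cQ^\chi=\gr_V^\chi\cB\quad\text{for }\chi<r.
\end{equation}
We also have (compare \cite{D})
\begin{equation}\label{noconst}
m\in\cQ,\quad m\partial_1=\dots=m\partial_r=0\quad\Longrightarrow\quad m=0.
\end{equation}
Indeed, by (S1) the Milnor fibers of $h$ along the zero section are acyclic, so $s^*Q=0$. As $\pi_*\simeq s^*$ on conic complexes \cite[Proposition 3.7.5]{KS}, we get $\pi_*Q=0$. So the de Rham complex of $\cQ$ relative to $U$ is acyclic, and its lowest cohomology is the joint kernel of the $\partial_i$.

\subsection{Spectral Hirzebruch-Milnor classes}
For a mixed Hodge module on $\Sigma$, the cohomology sheaves of the complexes $\gr^F_k\DR$ are coherent $\cO_\Sigma$-modules, independent of the local embeddings used to compute them. The same holds for the eigenspaces of an automorphism of finite order; see \cite{MSS}. In particular, the eigenspaces $\cQ^{\lambda+\bZ}$ of $T_s$ give classes in the Grothendieck group $K_0(\Sigma)$ of coherent sheaves. Let $\td_*\colon K_0(\Sigma)\to H_*(\Sigma)$ be the Todd class transformation, and let $s^*\colon H_{*+r}(\Sigma)\to H_*(\Sing(X))$ be the inverse of $\pi^*$.

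\begin{definition}[{\cite[\S4.5]{DMO}}]
The \emph{spectral Hirzebruch-Milnor class} of $X\subset Y$ is obtained by applying $s^*$ to the spectral Hirzebruch class of $(Q[-n],T_s)$. Explicitly,
\begin{equation}\label{def}
\Msp=(-1)^n\sum_{j\in\bZ,\ \beta\in[0,1)} s^*\td_*\big[\gr^F_{-j}\DR(\cQ^{-\beta+\bZ})\big]\cdot t^{j+\beta}.
\end{equation}
\end{definition}

For a filtered right $\cD$-module $\cM$ on a smooth variety with tangent sheaf $\Theta$, the complex $\gr^F_k\DR(\cM)$ has $\gr^F_{k-i}\cM\otimes\wedge^i\Theta$ in degree $-i$. Hence
\begin{equation}\label{lowest}
F_{k-1}\cM=0\quad\Longrightarrow\quad \gr^F_k\DR(\cM)=F_k\cM.
\end{equation}

%%%%%%%%%%%%%%%%%%%

\section{Hodge filtration of monodromic modules}\label{mono}

In this section we prove the key lemma. Let $U$ be any smooth affine variety. By a \emph{Hodge summand} we mean a filtered direct summand of the filtered $\cD$-module underlying a mixed Hodge module.

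Let $(\cM,F)$ be a Hodge summand on $U\times\bC^r$, with $r\geq 1$. Let $V_r^\bullet\cM$ be its $V$-filtration along the smooth hypersurface $\{z_r=0\}=U\times\bC^{r-1}$. Put $\cN_\mu=\gr^\mu_{V_r}\cM$, with the induced filtration $F$, so that $z_r\partial_r+\mu$ is nilpotent on $\cN_\mu$. The following two properties are built into the definition of mixed Hodge modules (\cite[\S\S3.1, 3.2, 5.1]{Sa88}, \cite[\S2]{Sa90}), and they pass to direct summands.
\begin{itemize}
\item[(V1)] The map $z_r\colon F_kV_r^{>0}\cM\to F_kV_r^{>1}\cM$ is bijective.
\item[(V2)] For $\mu\leq1$, the module $(\cN_\mu,F)$ is a Hodge summand on $U\times\bC^{r-1}$.
\end{itemize}
To be precise about (V2): for $0\leq\mu\leq1$, the module $\cN_\mu$ is, up to a Tate twist, a summand of the nearby or vanishing cycles. The case $\mu<0$ reduces to this one through the isomorphisms $\partial_r\colon F_k\cN_{\mu+1}\to F_{k+1}\cN_\mu$.

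Assume now that $\cM$ is monodromic. Each $V_r^\mu\cM$ is $\theta$-stable, hence graded. The Euler operator of $\bC^{r-1}$ is $\theta-z_r\partial_r$, so the image of $\cM^\chi\cap V_r^\mu\cM$ in $\cN_\mu$ has degree $\chi-\mu$. Thus $\cN_\mu$ is monodromic, and
\begin{equation}\label{shift}
F_k\cM\subset\cM^{>c}\quad\Longrightarrow\quad F_k\cN_\mu\subset\cN_\mu^{>c-\mu},
\end{equation}
and likewise with $\geq$ in place of $>$.

We call a sequence \emph{regular} on a module if each term is a non-zero-divisor modulo the preceding ones; the zero module is allowed. By the snake lemma, this property is preserved under extensions of modules.

\begin{lemma}\label{key}
Let $(\cM,F)$ be a monodromic Hodge summand on $U\times\bC^r$, with $r\geq0$, and let $G=F_k\cM$ for some $k\in\bZ$.
\begin{itemize}
\item[(a)] If $G\subset\cM^{>r}$, then $G=0$.
\item[(b)] If $G\subset\cM^{>r-1}$, then $z_r,\dots,z_1$ is a regular sequence on $G$.
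\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$ we have $\cM=\cM^0$, and both assertions are trivial. Let $r\geq1$.

(a) By \eqref{shift} and (a) for $r-1$, we have $F_k\cN_\mu=0$ for all $\mu\leq1$. As $V_r$ is exhaustive and discrete, this means that $G=F_kV_r^{>1}\cM$. So $G\subset Gz_r$ by (V1). Iterating, $G\subset Gz_r^j\subset\cM^{>r+j}$ for all $j$, whence $G=0$.

(b) In the same way $F_k\cN_\mu=0$ for all $\mu\leq0$, that is, $G=F_kV_r^{>0}\cM$. By (V1), $z_r$ is injective on $G$, and
\[ G/Gz_r=F_kV_r^{>0}\cM\,/\,F_kV_r^{>1}\cM.\]
This module is a finite iterated extension of the $F_k\cN_\mu$ with $0<\mu\leq1$. By \eqref{shift} these lie in degrees $>r-2$. So $z_{r-1},\dots,z_1$ is regular on each of them by (b) for $r-1$, and therefore on $G/Gz_r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%

\section{Spectral classes via regular sequences}

In this section we apply Lemma \ref{key} to the vanishing cycles $Q$ and prove Theorem \ref{main}.

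\subsection{The lowest Hodge piece}

\begin{proposition}\label{local}
Fix a chart $U$. Let $a=r-1+p+\lambda$, with $p\in\bZ_{\geq0}$ and $\lambda\in(0,1]\cap\bQ$, and assume that $a\leq\ta(X\cap U)$. Then $z_r,\dots,z_1$ is a regular sequence on $G=F_{p-n}\cQ^{\lambda+\bZ}$, and $G=0$ if and only if $a<\ta(X\cap U)$.
\end{proposition}

\begin{proof}
Put $\chi=r-1+\lambda$. By \eqref{ge} we have $F_{p-n}\cB\subset V^\chi\cB$. So $G$ lives in degrees $\chi,\chi+1,\dots$, and its piece $G^\chi$ is the image of $F_{p-n}\cB$ in $\cQ^\chi$. Since $\chi>r-1$, Lemma \ref{key}(b) gives the regularity, and Lemma \ref{key}(a) shows that $G=0$ if and only if $G^\chi=0$.

If $\lambda<1$, then by \eqref{lowdeg} the vanishing of $G^\chi$ means that $F_{p-n}\cB\subset V^{>\chi}\cB$. If $\lambda=1$, then by \eqref{noconst} it means that every $\partial_i$ sends $G^r$ to zero in $\cQ^{r-1}=\gr_V^{r-1}\cB$, that is, $F_{p+1-n}\cB\subset V^{>r-1}\cB$. In both cases, \eqref{gt} identifies the condition with $a<\ta(X\cap U)$.
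\end{proof}

\subsection{The highest exponent}\label{high}
The passage from charts to homology classes needs only the dimension of a support. The final positivity argument is the one used for hypersurfaces in \cite{MSY}.

\begin{lemma}\label{pos}
Let $\cG\neq0$ be a coherent sheaf on $\Sigma$. Assume that in every chart it is given by a graded $\cO(U)[z_1,\dots,z_r]$-module on which some system of linear fiber coordinates is a regular sequence. If $\Sing(X)$ is projective, then $s^*\td_*[\cG]\neq0$.
\end{lemma}

\begin{proof}
Let $Z=s^{-1}(\Supp\,\cG)$ and $d=\dim Z$. The support of $\cG$ is closed and $\bC^*$-invariant, so $Z\neq\emptyset$ and $\Supp\,\cG\subset\pi^{-1}(Z)$. In a chart, $Z$ is the support of $\cG/(z_1,\dots,z_r)\cG$. Dividing by a non-zero-divisor lowers the dimension of the support, so $\dim\Supp\,\cG\geq d+r=\dim\pi^{-1}(Z)$. Hence the top-dimensional components of $\Supp\,\cG$ are of the form $\pi^{-1}(Z_i)$, for certain $d$-dimensional components $Z_i$ of $Z$.

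The leading term of the Todd class of a coherent sheaf is the top-dimensional part of its support, counted with multiplicities \cite[Theorem 18.3, Example 18.3.11]{Fu}. So the component of $s^*\td_*[\cG]$ in $H_d(\Sing(X))$ is a non-empty sum $\sum_i m_i[Z_i]$ with all $m_i>0$. It has positive degree with respect to an ample line bundle, and is therefore non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write a given $a\in\bQ$ as $r-1+p+\lambda$, with $p\in\bZ$ and $\lambda\in(0,1]$. Since $n+r-a=(n-p)+(1-\lambda)$, formula \eqref{def} gives
\[ \Msp|_{t^{n+r-a}}=(-1)^ns^*\td_*[K_a],\qquad K_a:=\gr^F_{p-n}\DR(\cQ^{\lambda+\bZ}).\]

If $a<\ta(X)$, then $F_{p-n}\cQ^{\lambda+\bZ}=0$ in every chart. For $p\geq0$ this is Proposition \ref{local}, and for $p<0$ it holds because $F_{-n-1}\cB=0$. So $K_a=0$, which proves the vanishing.

Now let $a=\ta(X)<\infty$. Then $p\geq0$, because $\lct(X)>r-1$. By \eqref{lowest} and the previous paragraph applied to $a-1$, the complex $K_a$ is a coherent sheaf on $\Sigma$, given in each chart by the graded module $F_{p-n}\cQ^{\lambda+\bZ}$. By Proposition \ref{local}, the fiber coordinates form a regular sequence on this module, and the module is non-zero in any chart with $\ta(X\cap U)=\ta(X)$. Lemma \ref{pos} completes the proof.
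\end{proof}

%%%%%%%%%%%%%%%%%%%

\section{The lowest exponent via duality}\label{dual}

In this section we prove Theorem \ref{low}. As in \cite{DMO}, we pass to the dual of $Q$. For integer exponents we then need the boundary case of Lemma \ref{key}. The zero section of $U\times\bC^r$ is again denoted by $s$.

\begin{lemma}\label{key2}
Let $M$ be a mixed Hodge module on $U\times\bC^r$ with $s^!M=0$, whose underlying module $\cM$ is monodromic. Let $G=F_k\cM$.
\begin{itemize}
\item[(a)] If $G\subset\cM^{\geq r}$, then $G=0$.
\item[(b)] If $G\subset\cM^{\geq r-1}$, then, in suitable linear coordinates, $z_r,\dots,z_1$ is a regular sequence on $G$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$ then $M=0$, so let $r\geq1$. Since $\cM$ has finite length, its simple submodules have only finitely many distinct supports. None of these lies in the zero section, as $s^!M=0$. After a general linear change of coordinates, none lies in $\{z_r=0\}$ either. Then $\cM$ has no non-zero submodule supported on $\{z_r=0\}$. Equivalently, $z_r$ is injective on $\cM$, and $\cH^0i^!M=0$ for the inclusion $i$ of this hypersurface.

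By \cite[Corollary 2.24]{Sa90}, $i^!M$ is represented by the variation morphism, placed in degrees $0$ and $1$. Its underlying filtered map is $z_r\colon(\cN_0,F)\to(\cN_1,F)$. So $M':=i^![1]M$ is a mixed Hodge module, and strictness gives
\[ F_k\cM'=F_k\cN_1/(F_k\cN_0)z_r.\]
The module $\cM'$ is monodromic, being a quotient of $\cN_1$. Since $s$ factors through $i$, the hypothesis $s^!M=0$ is inherited by $M'$.

(a) By \eqref{shift} and Lemma \ref{key}(a), we have $F_k\cN_\mu=0$ for $\mu<1$. Hence $F_k\cN_1=F_k\cM'$. This lies in degrees $\geq r-1$, so it vanishes by induction. Thus $G=F_kV_r^{>1}\cM\subset Gz_r$, and $G=0$ as before.

(b) Now $F_k\cN_\mu=0$ for $\mu<0$, so $G=F_kV_r^0\cM$. With (V1) this gives
\[ F_kV_r^{>1}\cM\subset Gz_r\subset F_kV_r^1\cM.\]
So $G/Gz_r$ is an iterated extension of $F_kV_r^1\cM/Gz_r=F_k\cM'$ and of the $F_k\cN_\mu$ with $0\leq\mu<1$. The first module lies in degrees $\geq r-2$, so by induction suitable coordinates $z_{r-1},\dots,z_1$ form a regular sequence on it. The others lie in degrees $>r-2$, so the same sequence is regular on them by Lemma \ref{key}(b).
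\end{proof}

We use the following standard facts on duality.
\begin{itemize}
\item[(D1)] Specialization commutes with duality, so $\bD S\simeq S(n)$; see \cite[Proposition 2.6, \S2.30]{Sa90}. On monodromic modules, duality exchanges the degrees in $\lambda+\bZ$ with those in $-\lambda+\bZ$.
\item[(D2)] The Grothendieck dual of $\gr^F_{-j}\DR(M)$ is $\gr^F_j\DR(\bD M)$, functorially in $M$; see \cite[\S2.4]{Sa88}.
\item[(D3)] On a quasi-projective variety, Grothendieck duality multiplies the component of $\td_*$ in $H_i$ by $(-1)^i$; see \cite[Example 18.3.19]{Fu}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{low}]
Let $P=(\bD Q)(-n)$. Then $s^!P=0$, because $s^*Q=0$. Dualizing \eqref{ses} gives an exact sequence
\[ 0\to P\to S\to(\bD L)(-n)\to0.\]
In a chart, the last term is an external product with $\omega_{\bC^r}$. So the module $\cP$ underlying $P$ satisfies $\cP^\chi=\cS^\chi$ for $\chi\notin\bZ_{\geq r}$. Moreover, $F_k\cP=\cP\cap F_k\cS$ is graded.

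Let $\alpha=p+\lambda$, with $p\in\bZ$ and $\lambda\in[0,1)$, and put $a=r-1+\alpha$. By \eqref{def}, (D1) and (D2), the coefficient of $t^\alpha$ is $(-1)^ns^*\td_*$ of the Grothendieck dual of
\[ K'_a:=\gr^F_{p-n}\DR(\cP^{\lambda+\bZ}).\]
In view of (D3), it suffices to show that $K'_a=0$ for $a<\ta(X)$, and that $s^*\td_*[K'_a]\neq0$ for $a=\ta(X)$ when $\Sing(X)$ is projective.

If $\lambda\neq0$, the composition $P\to S\to Q$ identifies $K'_a$ with $K_a$, and both claims were shown in the proof of Theorem \ref{main}.

Let $\lambda=0$ and $a\leq\ta(X)$. In a chart, put $G=F_{p-n}\cP^{\bZ}$. If $p<0$ then $G=0$, so assume $p\geq0$. The module $\cP^\bZ$ underlies a direct summand of $P$, namely the one dual to the unipotent part of $Q$. So Lemma \ref{key2} applies to it. There are two cases.
\begin{itemize}
\item If $a<\ta(X\cap U)$, then $F_{p-n}\cB\subset V^{>r-1}\cB$ by \eqref{gt}. So $G$ lies in degrees $\geq r$, and $G=0$ by Lemma \ref{key2}(a).
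\item If $a=\ta(X\cap U)$, then $p\geq1$, and $F_{p-1-n}\cB\subset V^r\cB$ by \eqref{ge}. Hence $F_{p-n}\cB\subset V^{r-1}\cB$. So $G$ lies in degrees $\geq r-1$, and suitable fiber coordinates form a regular sequence on it by Lemma \ref{key2}(b). Also, $G^{r-1}=F_{p-n}\gr_V^{r-1}\cB\neq0$ by \eqref{gt}.
\end{itemize}
Thus $K'_a=0$ for $a<\ta(X)$. For $a=\ta(X)$, it follows from \eqref{lowest} that $K'_a$ is a sheaf satisfying the assumptions of Lemma \ref{pos}, and the theorem follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%

\end{document}
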